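\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tT}{\widetilde T}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Subsonic Flows Past a Wall]{Subsonic Euler Flows Past a Wall\\ by Minimization and Sliding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Chen, Du, Xie and Xin on the existence and uniqueness of two dimensional steady subsonic Euler flows past a wall, for all upstream densities above a critical value. The flow is found by minimizing, in the whole domain, an energy comparable to the Dirichlet integral of the vertical displacement of the streamlines. One sliding argument then gives both uniqueness and the sign of the horizontal velocity. The proof needs no approximating nozzles, and neither convexity nor smallness of the upstream velocity profile. It also shows that the maximal Mach number always tends to one at the critical density.
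\end{abstract}

\maketitle

\section{Introduction and Main Results}

The flow of a gas past an obstacle is a basic problem of aerodynamics, and its subsonic theory is classical in the irrotational case. Shiffman \cite{Sh} constructed plane flows by a variational method. Bers \cite{Be} obtained them for all free stream Mach numbers below a critical one, at which the speed of sound is approached. Finn and Gilbarg \cite{FG} proved uniqueness and described the far field. Dong and Ou \cite{DO} treated higher dimensions by minimizing an energy directly in the exterior domain.

In the presence of vorticity, the subsonic Euler system has both a hyperbolic and an elliptic part. For flows in nozzles, Xie and Xin \cite{XX} reduced it to one quasilinear equation for the stream function. Corners were allowed in \cite{DX}, and large vorticity in \cite{DXX} under a convexity condition on the upstream velocity. Chen, Huang, Wang and Xiang \cite{CHWX} removed that condition for nozzles.

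Flows of large vorticity past a wall were obtained by Chen, Du, Xie and Xin \cite{CDXX}. They exhaust the domain by nozzles, solve a modified problem in each, and build a compressed shear flow as a lower barrier. They then derive estimates independent of the height of the nozzle, by energy arguments in which convexity gives the sign of a zeroth order term. The recent work of Wang, Wang and Wang \cite{WWW} on axisymmetric obstacles also proceeds through nozzles, under a related structural condition. The purpose of this paper is to prove the main theorem of \cite{CDXX} without these steps.

We consider the steady isentropic Euler system
\begin{equation}\label{euler}
\left\{
\begin{aligned}
&\p_{x_1}(\rho u)+\p_{x_2}(\rho v)=0,\\
&\p_{x_1}(\rho u^2+p)+\p_{x_2}(\rho uv)=0,\\
&\p_{x_1}(\rho uv)+\p_{x_2}(\rho v^2+p)=0,
\end{aligned}
\right.
\end{equation}
with density $\rho>0$, velocity $(u,v)$ and pressure $p=\rho^\gamma$, $\gamma>1$. The sound speed is $c(\rho)=\sqrt{\gamma\rho^{\gamma-1}}$, the Mach number is $M=\sqrt{u^2+v^2}/c(\rho)$, and subsonic means $M<1$.

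The gas fills $\Omega=\{x\in\R^2: x_2>f(x_1)\}$, above the wall $\Gamma=\p\Omega$. Here $f$ is continuous, positive on $(0,1)$ and zero elsewhere, and its graph over $[0,1]$ is a $C^{1,\alpha}$ curve, $0<\alpha<1$. An end point $P_1=(0,0)$ or $P_2=(1,0)$ of this curve is called a \emph{corner} if the curve is not tangent to the axis there. With $\vec n$ the normal to the wall, the boundary conditions are
\begin{equation}\label{bc}
(u,v)\cdot\vec n=0\ \text{ on }\Gamma,\qquad
(\rho,u,v)\to(\rho_0,u_0(x_2),0)\ \text{ as }x_1\to-\infty,
\end{equation}
where $\rho_0$ is a constant and the limit is locally uniform in $x_2>0$. The Kutta--Joukowski condition requires the velocity to be continuous at the corners. Below, $C^{k,\alpha}(\Omega)$ refers to local H\"older continuity, while norms on $\bar\Omega$ are global.

\begin{theorem}\label{main}
Let $u_0\in C^2([0,\infty))$ satisfy
\begin{equation}\label{hyp}
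u_0>0,\qquad u_0'(0)\le0,\qquad \lim_{s\to\infty}u_0(s)=\bar u>0,\qquad \sup_{s\ge0}\,(1+s)|u_0'(s)|<\infty .
\end{equation}
There is $\rho_{cr}>0$ such that for every $\rho_0>\rho_{cr}$ the problem \eqref{euler}--\eqref{bc} has a solution $(\rho,u,v)\in(C^{1,\alpha}(\Omega)\cap C^\beta(\bar\Omega))^3$, for some $\beta\in(0,\alpha)$. In particular, the Kutta--Joukowski condition holds. Moreover:
\begin{enumerate}
\item The flow is uniformly subsonic, $\sup_{\bar\Omega}(u^2+v^2-c^2(\rho))<0$. One has $u>0$ in $\Omega$ and wherever $\Gamma$ has a non-vertical tangent, and $u=v=0$ at the corners.
\item The flow satisfies
\begin{gather}
(\rho u-\rho_0u_0(x_2),\,\rho v)\in L^2(\Omega),\label{L2}\\
(\rho,u,v)-(\rho_0,u_0(x_2),0)\to0\quad\text{as }|x|\to\infty,\label{far}
\end{gather}
and, locally uniformly in $x_2>0$,
\begin{equation}\label{fargrad}
\nabla\rho\to0,\quad\nabla u\to(0,u_0'(x_2)),\quad\nabla v\to0\quad\text{as }|x_1|\to\infty.
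\end{equation}
\item It is the only subsonic solution of \eqref{euler}--\eqref{bc} in $(C^1(\Omega)\cap C(\bar\Omega))^3$ that satisfies \eqref{L2} and $u>0$ in $\Omega$.
\item $\sup_{\bar\Omega}M\to1$ as $\rho_0\downarrow\rho_{cr}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.1]{CDXX}, where $u_0$ is positive and convex with limit $\bar u>0$. Indeed, such a profile has $u_0'\le0$ and $|u_0'|$ nonincreasing, so $(1+s)|u_0'(s)|\le|u_0'(0)|+u_0(0)-\bar u$. It also contains \cite[Theorem 1.2]{CDXX}, without the smallness assumed there.
\end{remark}

\begin{remark}
In \cite{CDXX}, part (1) is stated as $u=0$ at $P_1,P_2$ and $u>0$ in the rest of $\bar\Omega$. This presupposes that $P_1,P_2$ are corners with no vertical tangent between them, and then it agrees with (1). Part (4) is stated there as an alternative between two cases. We show that the first case always occurs. No claim is made about $\rho_0\le\rho_{cr}$.
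\end{remark}

The proof rests on one observation: all vertical translates of the upstream flow solve the equation for the stream function $\psi$. We use it in three ways.

First, the translates form a field of extremals. The Weierstrass excess with respect to this field is comparable to $|\nabla\zeta|^2$, where $\zeta$ is the vertical displacement of a streamline. It can therefore be minimized in $\Omega$ itself, and the minimizer comes with the $L^\infty$ and $L^2$ bounds that occupy much of \cite{CDXX}. Second, $\zeta$ obeys the maximum principle, which gives uniform decay at infinity. Third, this decay allows one solution to be slid vertically over another. This proves uniqueness and monotonicity together, whatever the sign of $u_0''$.

The individual tools are known. The stream function formulation is from \cite{XX}, and the subsonic cut-off goes back to \cite{Sh}. A variational structure for rotational subsonic flows was found by Li, Shi, Tang and Xie \cite{LSTX}. Direct minimization, followed by continuation in the Mach number, was used for potential flows in \cite{DO}. The sliding method is that of Berestycki and Nirenberg \cite{BN}. For incompressible flows it appears in Hamel and Nadirashvili \cite{HN}, and minimizers in truncated nozzles are compared with their shifts in \cite{LLSX}. The decay estimate is Lebesgue's classical argument for monotone functions. The contribution here is the choice of energy and the way these tools are combined. The only results we quote are linear elliptic theory, Hardy's inequality and the lower semicontinuity of convex integrals.

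The paper is arranged as follows. Section \ref{s2} introduces the equation for the stream function and its truncation, and Section \ref{s3} solves the truncated problem. The far field and the sign of $u$ are treated in Section \ref{s4}, and uniqueness in Section \ref{s5}. Section \ref{s6} removes the truncation and identifies $\rho_{cr}$. The gradient estimate at the corners is proved in Appendix \ref{app}.

\section{Reformulation of the Problem}\label{s2}

\subsection{The equation for the stream function}
Put $\mu=c(\rho_0)^{-2}$ and $\tau=\rho_0/\rho$. Large densities $\rho_0$ correspond to small $\mu$. The continuity equation and the slip condition amount to the existence of $\psi$ with
\begin{equation}\label{stream}
(u,v)=\tau(\psi_{x_2},-\psi_{x_1}),\qquad \psi=0\ \text{ on }\Gamma .
\end{equation}
The vorticity is $-\Div(\tau\nabla\psi)$, so the momentum equations are equivalent to
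\begin{equation}\label{crocco}
\nabla\B=\tau\Div(\tau\nabla\psi)\,\nabla\psi,\qquad
\B=\frac{u^2+v^2}{2}+\frac{\tau^{1-\gamma}-1}{(\gamma-1)\mu}.
\end{equation}

The upstream state has the stream function $\bar\psi(x_2)=\int_0^{x_2}u_0(s)\,ds$. Let $\kappa$ be its inverse and $F=u_0\circ\kappa$, so that $FF'=u_0'\circ\kappa$. In the upstream state $\B=F(\psi)^2/2$, and we look for flows in which this holds everywhere. With $\sigma=\mu|\nabla\psi|^2$ and $b=\mu F(\psi)^2$, the relation reads
\begin{equation}\label{bern}
\sigma\tau^2+\tfrac{2}{\gamma-1}(\tau^{1-\gamma}-1)=b .
\end{equation}
The square of the Mach number is $m=\sigma\tau^{\gamma+1}$. Set
\[
k(m)=\big(1+\tfrac{\gamma-1}{2}m\big)^{1/(\gamma-1)},\qquad \Phi(m)=m\,k(m)^{-\gamma-1}.
\]
Then \eqref{bern} is equivalent to $\tau=k(m)/k(b)$, which gives
\begin{equation}\label{mach}
\Phi(m)=\sigma\,k(b)^{-\gamma-1}.
\end{equation}
Note that $\Phi'=(1-m)k^{-2\gamma}>0$ on $[0,1)$. Hence, for $0\le b<1$, equation \eqref{bern} has a subsonic root exactly when $\sigma k(b)^{-\gamma-1}<\Phi(1)$. This root $\tau=T(\sigma,b)$ is unique and smooth, and
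\begin{equation}\label{T}
1/k(1)\le T\le k(1),\qquad T_\sigma\ge0,\qquad T(b,b)=1,\qquad T_b=(1/T)_\sigma .
\end{equation}
The last identity follows by differentiating \eqref{bern} in $\sigma$ and in $b$. We are led to the problem
\begin{equation}\label{P}
\Div(T\nabla\psi)=\frac{FF'(\psi)}{T}\ \text{ in }\Omega,\qquad\psi=0\ \text{ on }\Gamma,\qquad\nabla(\psi-\bar\psi)\in L^2(\Omega),
\end{equation}
where $T=T(\sigma,b)$ is required to be defined throughout $\Omega$. By \eqref{crocco}, a positive solution gives a subsonic solution of \eqref{euler} with $\tau=T$. The last condition in \eqref{P} is \eqref{L2}.

\subsection{The subsonic truncation}
Let $U=\sup_{s\ge0} u_0(s)$. Fix $\theta\in(0,1)$ and let $\mu\in I_\theta=(0,\theta^2U^{-2}]$. Extend the profile by
\[
u_0(s)=u_0(0)+\delta u_0'(0)\big(\exp(s/\delta)-1\big)\quad\text{for }s<0,
\]
with $\delta>0$ so small that $u_0^2\le U^2/\theta$ on $\R$. Now $\bar\psi$, $\kappa$ and $F$ are defined on $\R$, and $b\le\theta$. The function $FF'$ is bounded, locally Lipschitz, and nonpositive on $(-\infty,0]$. Positive solutions do not see the extension.

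Let $\chi$ be smooth and nonincreasing, equal to $1$ near $[0,\theta]$ and to $0$ near $1$. Put
\[
\tT(\sigma,b)=k(1)-\chi(m)\big(k(1)-T(\sigma,b)\big),
\]
with $m$ given by \eqref{mach}, and put $\tT=k(1)$ where $T$ is not defined. Then $\tT$ is smooth on $[0,\infty)\times[0,\theta]$ and nondecreasing in $\sigma$. It obeys the same bounds as $T$, and equals $k(1)$ for $\sigma\ge1$. For $(\xi,z)\in\R^2\times\R$ define
\[
L(\xi,z)=F(z)^2+\frac12\int_{F(z)^2}^{|\xi|^2}\tT\big(\mu s,\mu F(z)^2\big)\,ds .
\]
With $\sigma=\mu|\xi|^2$ and $b=\mu F(z)^2$, and since $\tT(b,b)=1$,
\begin{equation}\label{dL}
L_\xi=\tT\xi,\qquad L_z=FF'\Big(1+\int_b^\sigma\tT_b(s,b)\,ds\Big).
\end{equation}
The \emph{truncated problem} is
\begin{equation}\label{TP}
\Div L_\xi(\nabla\psi,\psi)=L_z(\nabla\psi,\psi)\ \text{ in }\Omega,\qquad\psi=0\ \text{ on }\Gamma,\qquad\nabla(\psi-\bar\psi)\in L^2(\Omega).
\end{equation}
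Where $m\le\theta$, formulas \eqref{T} and \eqref{dL} give $L_\xi=T\xi$ and $L_z=FF'/T$. There the equations in \eqref{P} and \eqref{TP} coincide. In particular, every translate $\bar\psi(x_2-s)$ solves both equations, because it has $m=b\le\theta$, $T=1$ and $\bar\psi''=FF'(\bar\psi)$.

Solutions of either problem are understood to lie in $C^2(\Omega)\cap C(\bar\Omega)$. In nondivergence form, with summation over $i$ and $j$, the truncated equation is
\begin{equation}\label{nondiv}
L_{\xi_i\xi_j}(\nabla\psi,\psi)\,\p_{ij}\psi=g(\nabla\psi,\psi),\qquad g=L_z-\xi\cdot L_{\xi z}.
\end{equation}
From now on, constants may depend on $\theta$, $\gamma$, $u_0$ and $\Gamma$, but not on $\mu\in I_\theta$.

\begin{lemma}\label{structure}
There are $\lambda,\Lambda>0$ such that
\[
\lambda I\le L_{\xi\xi}\le\Lambda I,\qquad|L_z|+(1+|\xi|)|L_{\xi z}|\le\Lambda,\qquad g(\xi,z)\le\Lambda(|\xi|+z^+).
\]
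\end{lemma}

\begin{proof}
The eigenvalues of $L_{\xi\xi}$ are $\tT$ and $\tT+2\sigma\tT_\sigma$, and $L_{\xi z}=2\mu FF'\tT_b\,\xi$. The derivatives of $\tT$ vanish for $\mu|\xi|^2\ge1$. Together with \eqref{dL}, this gives the first two bounds and $|g_\xi|\le C$. Finally, $g(0,z)=FF'(z)/T(0,b)\le Cz^+$.
\end{proof}

\begin{lemma}\label{touch}
Let $\psi_1\le\psi_2$ be $C^2$ solutions of the same equation, that of \eqref{P} or that of \eqref{TP}, in a connected open set. Then $\psi_1<\psi_2$ or $\psi_1\equiv\psi_2$.
\end{lemma}

\begin{proof}
In nondivergence form both equations are elliptic, with coefficients that are locally Lipschitz in $(\nabla\psi,\psi)$. At a contact point the gradients agree. Near such a point $w=\psi_2-\psi_1\ge0$ therefore satisfies $a_{ij}\p_{ij}w\le C(|\nabla w|+w)$, with $(a_{ij})$ uniformly elliptic. By the strong maximum principle \cite[Theorem 3.5]{GT}, the contact set is open. It is also closed.
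\end{proof}

\section{Existence of solutions of the truncated problem}\label{s3}

\begin{prop}\label{exist}
For every $\mu\in I_\theta$, problem \eqref{TP} has a solution $\psi\in C^{2,\alpha}(\Omega)$. Its gradient vanishes at the corners, and $\phi=\psi-\bar\psi$ satisfies
\begin{equation}\label{bounds}
\|\nabla\phi\|_{L^2(\Omega)}+\|\phi\|_{C^{1,\beta}(\bar\Omega)}\le C,
\end{equation}
with $C$ and $\beta\in(0,\alpha)$ independent of $\mu$.
\end{prop}

\begin{proof}
\emph{Step 1. The energy.} Let $e_1,e_2$ be the standard basis and
\[
W(\xi,z)=L(\xi,z)-F(z)\xi_2 .
\]
Both $W$ and $W_\xi$ vanish at $\xi=F(z)e_2$, and $W_{\xi\xi}=L_{\xi\xi}$. Thus $W$ is comparable to $|\xi-F(z)e_2|^2$. Write $\psi=\bar\psi(x_2-\zeta)$. Then $\nabla\psi-F(\psi)e_2=-F(\psi)\nabla\zeta$, and so
\begin{equation}\label{key}
C^{-1}|\nabla\zeta|^2\le W(\nabla\psi,\psi)\le C|\nabla\zeta|^2 .
\end{equation}
We minimize $E=\int_\Omega W(\nabla\psi,\psi)\,dx$ over all $\zeta\in H^1_{loc}(\R^2)$ with $\nabla\zeta\in L^2(\R^2)$ and $\zeta=x_2^+$ outside $\Omega$. The last condition gives $\psi$ zero trace on $\Gamma$. Taking for $\zeta$ the product of $x_2^+$ with a fixed cut-off function shows that $\inf E\le C$.

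\emph{Step 2. The minimizer.} Let $J=\max f$. Replacing $\zeta$ by $\min\{\zeta^+,J\}$ preserves the admissible class. Almost everywhere, it leaves the integrand unchanged where $0<\zeta<J$ and, by \eqref{key}, makes it zero elsewhere. So there is a minimizing sequence with $0\le\zeta\le J$, and its gradients are bounded in $L^2$. A subsequence converges weakly in $H^1$ on bounded sets, and so do the corresponding $\psi$. The integral of a nonnegative continuous integrand that is convex in the gradient is lower semicontinuous under this convergence \cite[Chapter 3]{Da}. Hence there is a minimizer with
\[
0\le\zeta\le J,\qquad\|\nabla\zeta\|_{L^2(\R^2)}\le C .
\]
The term $F(\psi)\psi_{x_2}$ is an $x_2$-derivative, so it does not contribute to compactly supported variations. Therefore $\psi$ is a weak solution of the equation in \eqref{TP}.

Clearly $|\phi|\le C$. By \eqref{hyp},
\[
|\nabla\phi|\le u_0(x_2-\zeta)|\nabla\zeta|+|u_0(x_2-\zeta)-u_0(x_2)|\le C\Big(|\nabla\zeta|+\frac{\zeta}{x_2}\Big).
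\]
Hardy's inequality $\int_0^\infty(\zeta/x_2)^2\,dx_2\le4\int_0^\infty\zeta_{x_2}^2\,dx_2$ now gives $\|\nabla\phi\|_{L^2(\Omega)}\le C$.

\emph{Step 3. Regularity.} By Lemma \ref{structure} and difference quotients, $\psi\in H^2_{loc}(\Omega)$, and $w=\psi_{x_l}$ solves
\begin{equation}\label{diff}
\Div(L_{\xi\xi}\nabla w)=\Div(L_ze_l-wL_{\xi z}).
\end{equation}
The vector field on the right is bounded. So $\nabla\psi$ is locally H\"older continuous by the De Giorgi--Nash theorem \cite[Theorem 8.24]{GT}. Schauder theory \cite[Theorem 9.19]{GT}, applied twice to \eqref{nondiv}, gives $\psi\in C^{2,\alpha}(\Omega)$.

Next, $\Div(\tT\nabla\psi)=L_z$ may be read as a uniformly elliptic linear equation with bounded right side in a Lipschitz domain. Thus $\psi$ is continuous up to $\Gamma$ \cite[Theorem 8.27]{GT}. Finally, $|g|\le\Lambda$, and the oscillation of $\psi$ on unit discs is bounded because $|\phi|\le C$. Lemma \ref{corner}, applied to \eqref{nondiv}, gives the remaining assertions.
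\end{proof}

\section{Fine properties of the solutions}\label{s4}

\subsection{Behavior in the far field}
Fix $R$ so that the curved part of the wall lies in $\{|x|<R\}$, and let $S_r=\{|x|=r,\ x_2\ge0\}$. Suppose that $\phi\in C^1(\Omega)\cap C(\bar\Omega)$ vanishes on the flat part of the wall. For $r\ge R$, the Cauchy--Schwarz inequality gives $\max_{S_r}\phi^2\le\pi r\int_{S_r}|\nabla\phi|^2$. Hence
\begin{equation}\label{CL}
\int_R^\infty\max_{S_r}\phi^2\,\frac{dr}{r}\le\pi\|\nabla\phi\|_{L^2(\Omega)}^2 .
\end{equation}
If the right side is finite, then $\max_{S_r}|\phi|\to0$ along a sequence $r\to\infty$.

\begin{lemma}\label{decay}
If $\psi=\bar\psi+\phi$ solves \eqref{P} or \eqref{TP}, then
\[
\phi(x)^2\log(|x|/R)\le C\|\nabla\phi\|_{L^2(\Omega)}^2\qquad\text{for }|x|>R.
\]
\end{lemma}

\begin{proof}
Let $\zeta=x_2-\kappa(\psi)$ and $\omega(r)=\max_{S_r}|\zeta|$. Note that $|\zeta|$ and $|\phi|$ are comparable. At an interior maximum or minimum of $\zeta$ over a half annulus, $\psi$ touches a translate of $\bar\psi$ from one side, and $\zeta$ is then constant by Lemma \ref{touch}. Since $\zeta=0$ on the flat wall,
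\[
\omega(r)\le\max\{\omega(r_1),\omega(r_2)\}\qquad\text{for }R\le r_1<r<r_2 .
\]
Letting $r_2\to\infty$ along the sequence above, we see that $\omega$ is nonincreasing. Thus $\omega(r)^2\log(r/R)\le\int_R^r\omega(s)^2\,ds/s$, and \eqref{CL} completes the proof.
\end{proof}

For the solutions of Proposition \ref{exist}, interpolation between Lemma \ref{decay} and \eqref{bounds} gives
\begin{equation}\label{C1decay}
|\phi|+|\nabla\phi|\to0\quad\text{as }|x|\to\infty,\quad\text{uniformly in }\mu\in I_\theta .
\end{equation}
By \eqref{bounds} and the interior Schauder estimate, $D^2\phi$ is bounded in $C^\beta$ on $\{|x_1|\ge2,\ x_2\in K\}$ for each compact interval $K\subset(0,\infty)$. Interpolating again,
\begin{equation}\label{C2decay}
D^2\phi\to0\quad\text{as }|x_1|\to\infty,\quad\text{locally uniformly in }x_2>0 .
\end{equation}

\subsection{The sign of the horizontal velocity}

\begin{lemma}\label{pos}
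Every solution of \eqref{TP} is positive in $\Omega$.
\end{lemma}

\begin{proof}
By Lemma \ref{decay}, $\liminf_{|x|\to\infty}\psi\ge0$. So if the claim fails, $\psi$ attains a nonpositive minimum in $\Omega$. By Lemma \ref{structure},
\begin{equation}\label{super}
L_{\xi_i\xi_j}\p_{ij}\psi\le\Lambda(|\nabla\psi|+\psi^+).
\end{equation}
The strong maximum principle then makes $\psi$ constant, which contradicts Lemma \ref{decay}.
\end{proof}

\begin{lemma}\label{slide}
Let $\psi_1$ and $\psi_2$ be positive solutions of the same problem, \eqref{P} or \eqref{TP}. Then
\[
\psi_1(x+se_2)\ge\psi_2(x)\qquad\text{for all }x\in\bar\Omega,\ s\ge0 .
\]
In particular, $\psi_1=\psi_2$, and this function is nondecreasing in $x_2$.
\end{lemma}

\begin{proof}
By Lemma \ref{decay}, the functions $\psi_i-\bar\psi$ tend to zero at infinity, so they are bounded and uniformly continuous. Let $w_s(x)=\psi_1(x+se_2)-\psi_2(x)$. Then $s\mapsto\inf_{\bar\Omega}w_s$ is continuous, and it is positive for large $s$. It suffices to show that it does not vanish at any $s>0$.

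Suppose it does. We have $\liminf_{|x|\to\infty}w_s\ge s\inf u_0>0$, and $w_s>0$ on $\Gamma$ because $\psi_1>0$ in $\Omega$. So $w_s\ge0$ vanishes at a point of $\Omega$. The equation is invariant under translations, so Lemma \ref{touch} gives $w_s\equiv0$, a contradiction.
\end{proof}

By Lemmas \ref{pos} and \ref{slide}, problem \eqref{TP} has exactly one solution, which we denote by $\psi_\mu$. In view of \eqref{mach}, we put
\[
N_\theta(\mu)=\sup_\Omega\ \mu|\nabla\psi_\mu|^2\,k\big(\mu F(\psi_\mu)^2\big)^{-\gamma-1}.
\]

\begin{prop}\label{flow}
If $N_\theta(\mu)\le\Phi(\theta)$, then $\psi_\mu$ solves \eqref{P}. It defines a solution of \eqref{euler}--\eqref{bc} with the regularity and the properties (1) and (2) of Theorem \ref{main}.
\end{prop}

\begin{proof}
The assumption says that $m\le\theta$ everywhere. So $\psi=\psi_\mu$ solves \eqref{P} and defines an Euler flow. This flow is uniformly subsonic, since $M^2\le\theta$ and $\rho\ge\rho_0/k(1)$. The variables $(\rho,u,v)$ are smooth functions of $\nabla\psi$ and $F(\psi)$, and they reduce to the upstream state when $\psi=\bar\psi$. Hence Proposition \ref{exist}, \eqref{C1decay} and \eqref{C2decay} give the regularity, the boundary conditions, the stagnation at the corners, and \eqref{L2}--\eqref{fargrad}.

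It remains to prove $u>0$. By Lemma \ref{slide}, $w=\psi_{x_2}\ge0$. By \eqref{diff} it solves
\[
\Div(L_{\xi\xi}\nabla w+wL_{\xi z})=L_{\xi z}\cdot\nabla w+L_{zz}w,
\]
a linear equation with locally bounded coefficients. As $w\not\equiv0$, Harnack's inequality \cite[Theorem 8.20]{GT} gives $w>0$ in $\Omega$.

On the wall we use the boundary point lemma for $C^{1,\alpha}$ domains (see the survey \cite{AN}). It states that a positive supersolution of a uniformly elliptic nondivergence equation with bounded coefficients has positive inner normal derivative at a $C^{1,\alpha}$ boundary point where it vanishes. By \eqref{super}, $\nabla\psi$ is therefore a positive multiple of the inner normal away from the corners. So $w>0$ wherever the tangent is not vertical.
\end{proof}

\section{The uniqueness of subsonic flows}\label{s5}

\begin{prop}\label{unique}
The flow of Proposition \ref{flow} has property (3) of Theorem \ref{main}.
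\end{prop}

\begin{proof}
Take any flow in the class described in (3), and let $\psi$ be its stream function \eqref{stream}. Since $u>0$, $\psi$ is positive in $\Omega$ and $\psi_{x_2}>0$. By \eqref{L2} and \eqref{CL}, there are radii $r_n\to\infty$ with
\[
\max_{S_{r_n}}|\psi-\bar\psi|\to0 .
\]
Hence $\psi$ increases from $0$ to $\infty$ along every vertical line. Each level set $\{\psi=z\}$, $z>0$, is thus a $C^1$ graph over the whole $x_1$-axis, and $\B$ is constant on it by \eqref{crocco}.

For large $n$, this graph meets the left half of $S_{r_n}$ at a point $x^n$, and $\bar\psi(x_2^n)\to z$. So $x_2^n\to\kappa(z)$ and $x_1^n\to-\infty$. The upstream condition \eqref{bc} now shows that $\B=F(z)^2/2$ on the graph. Thus \eqref{bern} holds in $\Omega$, and $\tau=T$ because the flow is subsonic. Since $\nabla\psi\ne0$, \eqref{crocco} shows that $\psi$ solves \eqref{P}. By Lemma \ref{slide}, $\psi=\psi_\mu$, and the two flows coincide.
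\end{proof}

\section{The critical density in the upstream}\label{s6}

\begin{lemma}\label{cont}
The function $N_\theta$ is continuous on $I_\theta$, and $N_\theta(\mu)\le C\mu$.
\end{lemma}

\begin{proof}
The bound follows from \eqref{bounds} and $k\ge1$. Let $\mu_n\to\mu$ in $I_\theta$. By \eqref{bounds} and \eqref{C1decay}, every subsequence of $\psi_{\mu_n}-\bar\psi$ has a further subsequence that converges, together with its gradient, uniformly on $\bar\Omega$. By the Schauder estimates, it also converges in $C^2_{loc}(\Omega)$. The limit has its gradient in $L^2$ by Fatou's lemma. It therefore gives a solution of \eqref{TP} for the parameter $\mu$, which must be $\psi_\mu$. Hence $N_\theta(\mu_n)\to N_\theta(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Call $\mu$ \emph{good} if $\mu\in I_\theta$ and $N_\theta(\mu)\le\Phi(\theta)$ for some $\theta\in(0,1)$. By Propositions \ref{flow} and \ref{unique}, each good $\mu$ gives a flow with properties (1)--(3). By Lemma \ref{cont} with $\theta=1/2$, all small $\mu$ are good. Let $(0,\mu_{cr})$ be the largest interval of this form consisting of good values. Then $0<\mu_{cr}\le U^{-2}$, and we define $\rho_{cr}>0$ by $c(\rho_{cr})^{-2}=\mu_{cr}$.

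Suppose that (4) fails. Then there are $\mu_n\uparrow\mu_{cr}$ whose flows satisfy $M\le\theta_0$ for some $\theta_0<1$. Fix $\theta\in(\theta_0,1)$. Letting $x_1\to-\infty$ gives $\mu_nU^2\le\theta_0^2$, so $\mu_{cr}$ is an interior point of $I_\theta$. The stream functions of these flows are positive solutions of \eqref{P} with $m\le\theta_0^2<\theta$. They therefore solve \eqref{TP} for this $\theta$, and uniqueness gives
\[
N_\theta(\mu_n)\le\Phi(\theta_0^2)<\Phi(\theta).
\]
By Lemma \ref{cont}, $N_\theta<\Phi(\theta)$ in a neighborhood of $\mu_{cr}$. All values in this neighborhood are good, contrary to the definition of $\mu_{cr}$.
\end{proof}

\appendix
\section{The gradient estimate up to the corners}\label{app}

Let $\mathcal L=a_{ij}(x)\p_{ij}$ with $\lambda I\le(a_{ij})\le\Lambda I$. We use the following standard estimate in the plane. Let $D=B_2\cap\{y_2>\varphi(y_1)\}$ with $\|\varphi'\|_{C^\alpha(\R)}\le1$, the case $D=B_2$ included. If $w\in C^2(D)\cap C(\bar D)$ vanishes on $B_2\cap\p D$, then
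\begin{equation}\label{local}
\|\nabla w\|_{C^{\beta}(D\cap B_1)}\le C\Big(\osc_Dw+\sup_D|\mathcal Lw|\Big)\qquad\text{for }0<\beta\le\beta_0,
\end{equation}
where $\beta_0\in(0,\alpha)$ and $C$ depend only on $\lambda$, $\Lambda$ and $\alpha$. This is the interior estimate \cite[Theorem 12.4]{GT} combined with Krylov's boundary estimate, in its form for $C^{1,\alpha}$ boundaries \cite[Theorem 1.6]{LZ}. One applies the first to $w$ minus the affine function that the second provides at the nearest boundary point.

\begin{lemma}\label{corner}
Let $w\in C^2(\Omega)\cap C(\bar\Omega)$ vanish on $\Gamma$. Suppose that $|\mathcal Lw|\le1$ and that $\osc_{\Omega\cap B}w\le1$ for every unit disc $B$. Then $\|\nabla w\|_{C^\beta(\bar\Omega)}\le C$, where $\beta\in(0,\alpha)$ and $C$ depend only on $\lambda$, $\Lambda$ and $\Gamma$. Moreover, $\nabla w=0$ at the corners.
\end{lemma}

\begin{proof}
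Place the origin at a corner. The angle of $\Omega$ there is less than $\pi$. So there are a unit vector $\nu$ and $\varepsilon\in(0,1/2)$ with $\nu\cdot x\ge2\varepsilon|x|$ in $\Omega\cap B_\varepsilon$. In this set, $h=\nu\cdot x-\varepsilon|x|$ satisfies
\[
\varepsilon|x|\le h\le|x|,\qquad|\nabla h|\le2,\qquad\mathcal Lh\le-\varepsilon\lambda/|x| .
\]
For $\beta\le\min\{\beta_0,\varepsilon^2\lambda/(8\Lambda)\}$, it follows that
\[
\mathcal L(h^{1+\beta})\le(1+\beta)\frac{h^\beta}{|x|}\Big(-\varepsilon\lambda+\frac{4\beta\Lambda}{\varepsilon}\Big)\le-\frac{\varepsilon^2\lambda}{2}.
\]
The maximum principle gives $|w|\le Ch^{1+\beta}\le C|x|^{1+\beta}$ in $\Omega\cap B_\varepsilon$.

Let $d(x)$ be the smaller of $1$ and the distance from $x$ to the corners, and let $r=\eta d(x)$. For a small $\eta>0$ depending only on $\Gamma$, the set $\Omega\cap B_{2r}(x)$ has the form $D$ above after a rigid motion and a dilation by $1/r$. The oscillation of $w$ on this set is at most $Cd(x)^{1+\beta}$. So \eqref{local} gives
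\[
|\nabla w(x)|\le Cd(x)^\beta,\qquad[\nabla w]_{C^\beta(\Omega\cap B_r(x))}\le C .
\]
The second bound yields $|\nabla w(x)-\nabla w(x')|\le C|x-x'|^\beta$ when $|x-x'|<r$. The first yields the same when $|x-x'|\ge r$, since then $d(x)+d(x')\le C|x-x'|$. It also shows that $\nabla w$ vanishes at the corners.
\end{proof}

\end{document}
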